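\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\jSpec}{j\text{-}\!\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mat}{\mathbf{M}}
\newcommand{\EL}{\mathbf{E}}

\begin{document}

\title{Sharp Bounds for the Cancellation of Noetherian Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisenbud and Evans asked for a general largeness hypothesis under which $K\oplus L\cong K\oplus M$ implies $L\cong M$ for finitely generated modules, and they asked whether projectivity is needed. We give a sharp numerical answer over every module-finite algebra over a commutative Noetherian ring. To an indecomposable summand of a completed localization of $K$, attach its multiplicity $m$ in the corresponding completion of $M$, its Schur index $s$, and the dimension $d$ of the prime. We prove that cancellation holds if always $ms>d$, with $m\geqslant2$ when $d>0$. Neither inequality can be weakened for any $m$ or $s$. Over a $d$-dimensional ring finitely generated over $\ZZ$ or over an algebraically closed field, with $d\geqslant2$, we show that $d$ local copies of $K$ in $M$ suffice. This removes projectivity from the theorems of Suslin and Mohan Kumar--Murthy--Roy. Projectivity cannot be removed from Suslin's conjecture: for every $d\geqslant2$, we exhibit torsion-free modules over a complex affine domain of dimension $d$ for which $d-1$ copies do not suffice.
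\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ and $M$ be modules over a ring $S$. We say that \emph{$M$ cancels $K$} if $K\oplus L\cong K\oplus M$ implies $L\cong M$ for every module $L$. The Module Cancellation Problem asks when this happens. We study it for finitely generated modules over a module-finite algebra over a commutative Noetherian ring. Three lines of earlier work bear on our results.

The first concerns projective modules over a commutative ring of dimension $d$. Bass~\cite{Bas} proves cancellation in rank at least $d+1$. Rank $d$ suffices over affine algebras over an algebraically closed field by Suslin~\cite{Sus1}, and over finitely generated rings with $d\geqslant2$ by Vaserstein~\cite[\S18]{VS} and Mohan Kumar--Murthy--Roy~\cite{MMR}. Suslin's cancellation conjecture asserts that rank $d-1$ suffices over an algebraically closed field. Fasel~\cite{Fas} proves this for smooth algebras when $d!$ is invertible.

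The second allows nonprojective modules but restricts the dimension or the singularities. In dimension one, Jacobinski~\cite{Jac}, Drozd~\cite{Dro}, and Guralnick--Levy~\cite{GL} assume that $K$ is locally a summand of a power of $M$, and they restrict the noncommutative division rings among the simple factors of the generic endomorphism ring of $M$. Some restriction of this kind is necessary even if $S$ is commutative~\cite{GLW}. Chase~\cite{Cha} and Wiegand~\cite{Wie} treat torsion-free modules on smooth affine surfaces. Mohan Kumar~\cite{MK} cancels free modules from reflexive modules of finite projective dimension and rank at least $d$ that are locally free off a finite set, over affine domains over an algebraically closed field of characteristic zero.

The third responds to Eisenbud and Evans~\cite[page 302]{EE}, who asked for a general cancellation theorem for finitely generated modules and questioned the role of projectivity. Extending Dress~\cite{Dre} and De~Stefani--Polstra--Yao~\cite{DPY}, Baidya~\cite[Theorem 1.1]{Bai} proves that $M$ cancels $K$ if $M_\p$ has $1+\dim_j(\p)$ copies of $K_\p$ as a direct summand for every $\p\in\jSpec(S)$. (See Section~\ref{sec:foundations} for notation; always $\dim_j(\p)\leqslant\dim(S/\p)$.) These theorems count copies of one fixed module, and they stop at Bass's bound.

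Our starting point is that it is enough to count each local indecomposable piece of $K$ separately. The completed localizations $\widehat K_\p$ and $\widehat M_\p$ satisfy the Krull--Schmidt Theorem, so these counts make sense.

\begin{theorem}\label{theorem:short}
Let $K$ and $M$ be finitely generated modules over a commutative Noetherian ring $S$. Suppose that, for every $\p\in\jSpec(S)$, every indecomposable summand of $\widehat K_\p$ occurs more than $\dim_j(\p)$ times in $\widehat M_\p$. Then $M$ cancels $K$.
\end{theorem}

Here $M$ need not contain even one copy of $K$ locally. The sharp statement involves one more invariant. Let $S$ be a module-finite algebra over a commutative Noetherian ring $R$, let $\p\in\jSpec(R)$, and let $U$ be an indecomposable summand of $\widehat K_\p$. The \emph{type} of $U$ is the triple $(m,s,d)$, where
\begin{itemize}
\item $m$ is the multiplicity of $U$ in $\widehat M_\p$;
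\item $s^2$ is the dimension of the division ring $\End(U)/\Jac(\End(U))$ over its center;
\item $d=\dim_j(\p)$.
\end{itemize}

\begin{theorem}[Main Theorem]\label{theorem:main}
Let $K$ and $M$ be finitely generated modules over a module-finite algebra $S$ over a commutative Noetherian ring $R$, and let $X:=\jSpec(R)\cap\Supp_R(K)$. Suppose that, for every $\p\in X$, the type $(m,s,d)$ of every indecomposable summand of $\widehat K_\p$ satisfies at least one of the following:
\begin{enumerate}
\item $d=0$ and $m\geqslant1$.
\item $m\geqslant2$ and $ms>d$.
\item $m\geqslant2$ and $ms\geqslant d$, and $R$ is a finitely generated $\ZZ$-algebra.
\item $m=d\geqslant1$, the prime $\p$ is minimal in $X$, and either $s=d=1$ or $R$ is an affine algebra over an algebraically closed field.
\end{enumerate}
Then $M$ cancels $K$.
\end{theorem}

Conditions (1) and (2) contain Theorem~\ref{theorem:short}, and hence the theorem of Baidya quoted above. The product $ms$ takes the place of Bass's rank, and the requirement $m\geqslant2$ carries Drozd's restriction on division rings to all dimensions. We do not treat the non-Noetherian rings and infinitely generated modules that are also allowed in~\cite{Bai}.

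Conditions (3) and (4) remove projectivity from the theorems of Mohan Kumar--Murthy--Roy and Suslin.

\begin{corollary}\label{corollary:uniform}
Let $R$ be finitely generated over $\ZZ$ or over an algebraically closed field, let $S$ be a module-finite $R$-algebra, and let $K$ and $M$ be finitely generated $S$-modules. Let $d\geqslant\max\{2,\dim\Supp_R(K)\}$. If $K_\m^{\oplus d}$ is a direct summand of $M_\m$ for every maximal ideal $\m$ of $R$, then $M$ cancels $K$.
\end{corollary}

Our last theorem shows that these bounds are exact. Its first part says that the analogue of Suslin's conjecture for nonprojective modules is false in every dimension $d\geqslant2$.

\begin{theorem}[cf.~Examples~\ref{example:Suslin}--\ref{example:small}]\label{theorem:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d\geqslant2$, and let
\[
S:=\CC[x_1,\ldots,x_d,y]\Big/\Big(y^2-\prod_{i=1}^dx_i^3(1-x_i)^3\Big).
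\]
There are finitely generated torsion-free $S$-modules $K$ and $L$ with $K\oplus L\cong K^{\oplus d}$ and $L\not\cong K^{\oplus(d-1)}$.
\item[(b)] Fix one of the triples $(0,1,0)$, $(1,s,1)$, and $(m,s,ms)$, where $s\geqslant1$ and $m\geqslant2$. There are $R$, $S$, $K$, and $M$ such that $M$ does not cancel $K$, although every summand violating the hypothesis of Theorem~\ref{theorem:main} has the given type.
\end{enumerate}
\end{theorem}

The proof of our main theorem uses several known devices. We pass to an endomorphism ring as Dress does, and we compare generating sets of a module as Warfield~\cite{War} does. We first solve the problem modulo a small ideal and then work in a congruence subgroup, following Lindel~\cite{Lin} and Mohan Kumar--Murthy--Roy. Our use of doubled rings follows \cite{MMR} and Keshari~\cite{Kes}.

The bound $ms>d$ needs a further idea. Consider a unimodular row $(a,f_1,\ldots,f_m)$ over an order $A$ in a division algebra of degree $s$. General position makes $(f_1,\ldots,f_m)$ unimodular only in the smaller range $(m-1)s\geqslant d$. We instead put $a$ in general position and regard the $f_i$ as generators of $A/aA$. This module has smaller dimension, and its numerical invariants again satisfy our inequalities. Thus the induction runs through nonprojective modules even when $K$ and $M$ are free.

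Section~\ref{sec:foundations} fixes notation. Sections~\ref{sec:radical} and~\ref{sec:prime} contain the two reductions used in our main lemma, which is proved in Section~\ref{sec:main-lemma}. Section~\ref{sec:main-theorem} deduces our main theorem and three corollaries. Section~\ref{sec:examples} proves Theorem~\ref{theorem:sharp}.

\section{Foundations}\label{sec:foundations}

We gather here the definitions and known facts that we need.

\subsection*{General conventions}
The ring $R$ is always commutative and Noetherian, and $\kappa(\p)$ is its residue field at $\p$. A \emph{finite} algebra is a module-finite algebra. Modules are right modules, and endomorphisms act on the left. If $C$ is a commutative Noetherian domain, a \emph{$C$-order} in a central simple algebra over the fraction field of $C$ is a finite $C$-subalgebra that spans it. Orders exist, and every order $A$ has $A[1/\sigma]$ Azumaya over $C[1/\sigma]$ for some nonzero $\sigma\in C$.

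\subsection*{Topology}
The set $\jSpec(R)$ consists of the primes that are intersections of maximal ideals. For $\p\in\jSpec(R)$, we let $\dim_j(\p)$ be the supremum of the lengths of chains in $\jSpec(R)$ ascending from $\p$. If $R$ is finitely generated over $\ZZ$ or a field, then $\jSpec(R)=\Spec(R)$ and $\dim_j(\p)=\dim(R/\p)$.

\subsection*{Primes of finite algebras}
Let $P$ be a prime ideal of a finite $R$-algebra $\Gamma$, lying over $\p\in\Spec(R)$. Then $\Gamma/P$ embeds in
\[
Q(P):=(\Gamma/P)\otimes_R\kappa(\p)\cong\Mat_n(D),
\]
where $D$ is a division algebra. The center $C$ of $\Gamma/P$ is a domain finite over $R/\p$, and $\Gamma/P$ is a $C$-order in $Q(P)$. Every nonzero ideal of $\Gamma/P$ meets $R/\p$ nontrivially. The primes over $\p$ are pairwise incomparable, and their rings $Q(P)$ are the simple factors of $\Gamma_\p/\Jac(\Gamma_\p)$. The prime $P$ is primitive if and only if it is maximal, if and only if $\p$ is maximal.

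Since $\Jac(\Gamma/P)\cap(R/\p)=\Jac(R/\p)$, the prime $P$ is an intersection of maximal ideals if and only if $\p\in\jSpec(R)$. We then call $P$ a \emph{$j$-prime}. In that case $\dim\jSpec(C)=\dim_j(\p)$, by going up and incomparability.

If $\Jac(\Gamma)=0$, every minimal prime $P$ is a $j$-prime. Indeed, let $I$ be the intersection of the other minimal primes, and let $J/P=\Jac(\Gamma/P)$. Then $IJ$ lies in every maximal ideal, so $IJ=0$ and $J=P$.

\subsection*{Types}
Let $N$ be a cyclic $\Gamma$-module. A \emph{generator} of $N$ is an element $\alpha$ with $\alpha\Gamma=N$. For $P$ as above, let $c\leqslant n$ be the length of the $Q(P)$-module $N\otimes_\Gamma Q(P)$. We call $P$ \emph{relevant} to $N$ if $P$ is a $j$-prime and $c>0$. Its \emph{type} is then
\[
(m,s,d):=(n-c,\ \deg D,\ \dim_j(\p)).
\]
A triple is \emph{stable} over $R$ if it satisfies (1), (2), or (3) of Theorem~\ref{theorem:main}. If $I$ is an ideal of $\Gamma$, the primes of $\Gamma/I$ relevant to $N/NI$ correspond to the relevant primes containing $I$, and they have the same types.

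\subsection*{Elementary groups}
For an idempotent $e$ and an ideal $I$ of $\Gamma$, let $\EL_e(I)$ be the group of units generated by $1+eI(1-e)$ and $1+(1-e)Ie$. The map $\EL_e(\Gamma)\to\EL_e(\Gamma/I)$ is surjective. We write $x_{ij}(u)$ for an elementary matrix. For an ideal $I$ of a ring $A$, we let $\EL_n(I)$ be the group generated by the $x_{ij}(u)$ with $u\in I$. No normal closure is taken.

\subsection*{Quoted results}
Cases (1) and (2) of our main theorem use only the first item below.
\begin{enumerate}
\item[(Q1)] A group is not a finite union of cosets of subgroups of infinite index (Neumann~\cite{Neu}).
\item[(Q2)] If $B$ is a finitely generated commutative ring of dimension $2$, then $\EL_3(B)$ acts transitively on unimodular rows of length $3$ (Vaserstein~\cite[Corollary 18.1 and Theorem 18.2]{VS}; see also \cite{MMR}).
\item[(Q3)] If $I$ is an ideal of a commutative ring $B$ and $n\geqslant3$, the normal closure of $\EL_n(I^2)$ in $\EL_n(B)$ lies in $\EL_n(I)$ (Tits; see \cite[Theorem 3]{Nic}).
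\item[(Q4)] Over a commutative affine algebra of dimension $d$ over an algebraically closed field, stably free modules of rank $d$ are free (Suslin~\cite{Sus1}).
\item[(Q5)] Let $B$ be commutative. If $(v_1,\ldots,v_n)$ is unimodular over $B$, then $(v_1^{(n-1)!},v_2,\ldots,v_n)$ is the first row of an invertible matrix. If $n\geqslant3$, then $\EL_n(B)$ is normal in $\GL_n(B)$. (Both are due to Suslin; see \cite{Lam}.)
\item[(Q6)] Let $S=S_1\times_{S_0}S_2$ with $S_1\to S_0$ surjective. Each $g\in\GL_m(S_0)$ defines a projective $S$-module $L_g$ with $L_{g\oplus1}\cong L_g\oplus S$. We have $L_g\cong S^{\oplus m}$ if and only if $g$ is the product of the images of a matrix in $\GL_m(S_1)$ and a matrix in $\GL_m(S_2)$ (Milnor~\cite[\S\S2--3]{Mil}).
\end{enumerate}
In (Q6), elementary matrices lift to $S_1$. So if the class of $g$ in $K_1(S_0)$ comes from $K_1(S_2)$, then $L_g\oplus S^{\oplus k}\cong S^{\oplus(m+k)}$ for some $k$.

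\section{The case of generators that agree modulo the Jacobson radical}\label{sec:radical}

In this section, $\Gamma$ is a finite $R$-algebra with an idempotent $e$. We put $e':=1-e$, $J:=\Jac(\Gamma)$, and $G:=\EL_e(\Gamma)$. A \emph{word} is a nonempty product of elements of $e\Gamma e'\cup e'\Gamma e$. The sums of words form the ideal
\[
\mathfrak T:=e\Gamma e'+e'\Gamma e+e\Gamma e'\Gamma e+e'\Gamma e\Gamma e'.
\]
Our first lemma adapts Vaserstein's familiar relation between $1+xy$ and $1+yx$ in $K_1$.

\begin{lemma}\label{lemma:swap}
The group $1+J$ normalizes $G$. For every word $x$ and every $y\in J$, we have $(1+xy)G=(1+yx)G$.
\end{lemma}

\begin{proof}
View elements of $\Gamma$ as $2\times2$ block matrices relative to $e$ and $e'$. An element of $1+J$ has invertible diagonal blocks, so it is a product of two elements of $G$ and a block diagonal unit. Block diagonal units normalize $G$. This proves the first claim.

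Let $x\in e\Gamma e'$, and put $w:=e'ye$. Then
\begin{gather*}
1+xy=(1+xye')(1+xw),\qquad 1+yx=(1+wx)(1+eyx),\\
(1+x)(1+xw)(1-w)=1+x-w=(1-w)(1+wx)(1+x).
\end{gather*}
These identities give the second claim for $x$. The case $x\in e'\Gamma e$ is symmetric. If the claim holds for $x$ and $x'$ and all $y\in J$, then
\[
(1+xx'y)G=(1+x'yx)G=(1+yxx')G.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:radical}
Let $\beta$ generate a $\Gamma$-module $N$. Suppose that every relevant maximal ideal has $m\geqslant1$ and contains neither $e$ nor $e'$. Then $\beta+NJ\subseteq\beta G$.
\end{lemma}

\begin{proof}
Let $\mathfrak K$ be the right ideal annihilating $\beta$. We claim that the two-sided ideal $\mathfrak{TK}$ satisfies $N\mathfrak{TK}=N$. Otherwise it annihilates a simple quotient of $N$, and so it lies in a relevant maximal ideal $P$. If $\mathfrak T\subseteq P$, then $e\Gamma e'\subseteq P$, so $P$ contains $e$ or $e'$. If $\mathfrak K\subseteq P$, then $N/NP\cong\Gamma/P$, so $m=0$. Both cases are excluded.

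Hence $NJ=\beta\mathfrak{TK}J$. Every $\alpha\in\beta+NJ$ therefore has the form $\beta(1+\sum_ix_ik_i)$, with words $x_i$ and elements $k_i\in\mathfrak K\cap J$. For $u\in J$, we have
\[
1+xk+u=\bigl(1+xk(1+u)^{-1}\bigr)(1+u).
\]
Using this repeatedly, we write $1+\sum_ix_ik_i=\prod_i(1+x_ik_i')$ with $k_i'\in\mathfrak K\cap J$. By Lemma~\ref{lemma:swap}, this product lies in $\prod_i(1+k_i'x_i)\,G$. Each $1+k_i'x_i$ fixes $\beta$, so $\alpha\in\beta G$.
\end{proof}

This lemma will let us assume that $\Jac(\Gamma)=0$. We turn to that case next.

\section{The case of an algebra with zero Jacobson radical}\label{sec:prime}

Our aim here is to replace a generator of $N$ by a matrix over an order in a division algebra. The idempotent $e$ need not be diagonal in the coordinates adapted to $N$. The following standard commutator calculation makes this harmless.

\begin{lemma}\label{lemma:thick}
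Let $C$ be a commutative Noetherian domain, and let $D$ be a central division algebra over its fraction field. Let $A\subseteq D$ and $\Lambda\subseteq\Mat_n(D)$ be $C$-orders, where $n\geqslant3$. If $e\neq0,1$ is an idempotent of $\Lambda$ and $I$ is a nonzero ideal of $\Lambda$, then $\EL_n(\sigma A)\subseteq\EL_e(I)$ for some nonzero $\sigma\in C$.
\end{lemma}

\begin{proof}
We first show that, for every $g\in\GL_n(D)$ and nonzero $\sigma\in C$, there is a nonzero $\tau\in C$ with
\[
g\,\EL_n(\tau A)\,g^{-1}\subseteq\EL_n(\sigma A).\tag{$*$}
\]
The matrices $g$ with this property are closed under multiplication, and diagonal matrices have it because we can clear denominators. So let $g=x_{pq}(\lambda)$. For $(i,j)\neq(q,p)$, the conjugate of $x_{ij}(u)$ is one of
\[
x_{ij}(u),\qquad x_{ij}(u)x_{pj}(\lambda u),\qquad x_{ij}(u)x_{iq}(-u\lambda).
\]
For suitable $\tau_0$, these lie in $\EL_n(\sigma A)$ whenever $u\in\tau_0A$. For $k\neq p,q$, we have $x_{qp}(\tau_0^2u)=[x_{qk}(\tau_0),x_{kp}(\tau_0u)]$. Thus $\tau:=\tau_0^2$ satisfies $(*)$.

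Now choose $g$ so that $geg^{-1}$ is diagonal, and choose $\sigma\neq0$ with $\sigma\Mat_n(A)\subseteq gIg^{-1}$. The group $g\EL_e(I)g^{-1}$ contains $x_{ij}(\sigma A)$ whenever the $i$th and $j$th diagonal entries of $geg^{-1}$ differ. Taking commutators, we see that it contains $\EL_n(\sigma^2A)$. Apply $(*)$ to $g$ and $\sigma^2$.
\end{proof}

For the rest of this section, $\Gamma$ is a finite $R$-algebra with $\Jac(\Gamma)=0$, and $\beta$ generates a $\Gamma$-module $N$. We fix a minimal prime $P$ of $\Gamma$, lying over $\p$. We put $Q:=Q(P)$ and let $\rho:N\to N\otimes_\Gamma Q$ be the natural map.

\begin{lemma}\label{lemma:ideal}
There is a nonzero ideal $I$ of $\Gamma$ such that $I\cap P=0$ and $\rho$ is injective on $NI$.
\end{lemma}

\begin{proof}
Let $I_0$ be the intersection of the other minimal primes, or $\Gamma$ if there are none. Then $I_0\neq0$ and $I_0\cap P=0$, so $\p I_0=0$. Since $Q$ is simple, $\Gamma_\p=(I_0)_\p\times P_\p$. Hence $\rho$ induces an isomorphism $(NI_0)_\p\cong N\otimes_\Gamma Q$, and the kernel of $\rho$ on $NI_0$ is its torsion submodule over $R/\p$. Choose $\tau\in R\setminus\p$ annihilating this submodule. Then $N\tau I_0$ is torsion-free, so we may take $I:=\tau I_0$.
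\end{proof}

We identify $I$ with its image in $\overline\Gamma:=\Gamma/P$. An ideal of $\overline\Gamma$ contained in $I$ is then also an ideal of $\Gamma$, and a unit $g$ of $\overline\Gamma$ with $g^{\pm1}\in1+I$ lifts to a unit of $\Gamma$ in $1+I$. Since $IP=0$, the ideal $I$ lies in every other minimal prime.

Suppose now that $P$ is relevant. The annihilator of $\rho(\beta)$ in $Q$ is generated by an idempotent. We may therefore identify $Q$ with $\Mat_n(D)$ and $N\otimes_\Gamma Q$ with $\Mat_{c\times n}(D)$ in such a way that
\[
\rho(\beta)=\iota:=\begin{pmatrix}1_c&0\end{pmatrix}.
\]
Let $C$ be the center of $\overline\Gamma$, let $A$ be any $C$-order in $D$, and put $\Delta:=\Mat_n(A)$. There is a nonzero $\sigma\in C$ with
\[
\sigma\Delta\subseteq I\quad\text{and}\quad\sigma\overline\Gamma\subseteq\Delta,
\]
and every nonzero multiple of $\sigma$ has the same properties.

\begin{lemma}\label{lemma:matrix}
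Let $k\geqslant1$, and let $\alpha$ be a generator of $N$ with $\rho(\alpha-\beta)\in\rho(N\sigma^{k+1}I)$. Then $\rho(\alpha)$ is a right invertible matrix over $A$, and $\rho(\alpha)\equiv\iota\pmod{\sigma^kA}$.
\end{lemma}

\begin{proof}
We have $\rho(\alpha)-\iota\in\iota\sigma^{k+1}I\subseteq\sigma^k\iota\Delta$, which gives the congruence. So $V:=\iota\Delta/\rho(\alpha)\Delta$ satisfies $V=V\sigma$. On the other hand, $\rho(\alpha)\overline\Gamma=\iota\overline\Gamma$ and $\overline\Gamma[1/\sigma]=\Delta[1/\sigma]$, so a power of $\sigma$ annihilates $V$. Thus $V=0$, and $\rho(\alpha)$ is right invertible.
\end{proof}

\section{Our main lemma}\label{sec:main-lemma}

We begin with two general position statements. The first chooses one coordinate at a time, as in basic element theory; compare~\cite[\S2]{GLL}. In both statements, $C$ is a commutative Noetherian ring with $d:=\dim\jSpec(C)<\infty$, we fix $\sigma\in C$, and
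\[
W:=\{\q\in\jSpec(C):\sigma\notin\q,\ \dim_j(\q)>0\}.
\]
For $\q\in W$, the domain $C/\q$ is not a field and is therefore infinite.

\begin{lemma}\label{lemma:position}
Let $Y_1,\ldots,Y_t$ be closed subschemes of $\mathbb A^l_C$, and let $w_1,\ldots,w_t$ be integers. Let $\phi_k(\q)$ be the codimension in $\mathbb A^l_{\kappa(\q)}$ of the fiber of $Y_k$, taken to be $\infty$ if the fiber is empty. Suppose that
\[
\phi_k(\q)\geqslant\dim_j(\q)-w_k\qquad\text{for all $k$ and all $\q\in W$.}
\]
Then there is $b\in C^l$ such that, for all $k$ and all $\q\in W$, the condition $b(\q)\in Y_k$ implies $\dim_j(\q)\leqslant w_k$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being immediate. Call $\q\in W$ \emph{$k$-critical} if equality holds in the hypothesis.

There are only finitely many $k$-critical primes. Otherwise, choose an ideal $\p$ maximal among those contained in infinitely many of them. Then $\p$ is prime and is an intersection of $k$-critical primes, so $\p\in W$. Moreover, every nonempty open subset of $V(\p)$ contains infinitely many $k$-critical primes. By generic flatness, $\phi_k$ is constant on one such open subset. Hence there is a $k$-critical $\q\supsetneq\p$ with
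\[
\phi_k(\p)=\phi_k(\q)=\dim_j(\q)-w_k<\dim_j(\p)-w_k,
\]
a contradiction.

Let $T_1$ be the first coordinate. We choose $b_1\in C$ so that, for every $k$ and every $k$-critical $\q$, the hyperplane $T_1=b_1$ contains no component of the fiber of $Y_k$ over $\q$. This excludes finitely many cosets of ideals of infinite index, so (Q1) permits the choice. Now intersect each $Y_k$ with this hyperplane $\mathbb A^{l-1}_C$. The codimension of a fiber does not drop at a critical prime, and it drops by at most one elsewhere. So the hypothesis persists, and induction finishes the proof.
\end{proof}

Let $A$ be a finite $C$-algebra with $A[1/\sigma]$ Azumaya of degree $s$ over $C[1/\sigma]$. For $\sigma\notin\q$, the \emph{corank} of $a\in A$ at $\q$ is the nullity of its image in $A\otimes_C\overline{\kappa(\q)}\cong\Mat_s(\overline{\kappa(\q)})$. If the corank is $k$, then $(A/aA)\otimes_C\kappa(\q)$ has dimension $sk$.

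\begin{lemma}\label{lemma:corank}
Suppose that $aA+f_1A+\cdots+f_rA=A$. Then there is $a'\in a+\sum_if_i\sigma A$ such that, if $a'$ has corank $k\geqslant1$ at $\q\in W$, then $\dim_j(\q)\leqslant d-k^2$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_l$ generate $\sum_if_i\sigma A$ over $C$, and put $a(T):=a+\sum_iu_iT_i$. For $1\leqslant k\leqslant s$, let $Y_k\subseteq\mathbb A^l_C$ be the closed set on which the fiber of $A[T]/a(T)A[T]$ has dimension at least $sk$.

Fix $\q\in W$, and work in $V:=\overline{\kappa(\q)}^{\,s}$. Let $V_1$ be the sum of the images of the $f_i$. The map $V\to V/V_1$ induced by $a$ is surjective, so its kernel $V_0$ has the same dimension as $V_1$. As $T$ varies, $a(T)$ runs through $a+\Hom(V,V_1)$. Its kernel lies in $V_0$, and $T\mapsto a(T)|_{V_0}$ is an affine surjection onto $\Hom(V_0,V_1)$. Square matrices of nullity at least $k$ form a set that is empty or of codimension $k^2$. Thus $\phi_k(\q)\geqslant k^2$, and Lemma~\ref{lemma:position} applies with $w_k:=d-k^2$.
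\end{proof}

\begin{lemma}[Main Lemma]\label{lemma:main}
Let $\Gamma$ be a finite $R$-algebra with an idempotent $e$, and let $N$ be a cyclic $\Gamma$-module. Suppose that every relevant prime has stable type and contains neither $e$ nor $1-e$. Then $\EL_e(\Gamma)$ acts transitively on the generators of $N$.
\end{lemma}

\begin{proof}
A stable type has $d\leqslant ms$, and $ms$ is at most the number of generators of the $R$-module $\Gamma$. So there is an integer $\delta\geqslant0$ with $d\leqslant\delta$ for every relevant prime. We use induction on $\delta$, allowing $R$, $\Gamma$, $e$, and $N$ to vary. Steps 1 and 2 are vacuous when $\delta=0$.

\smallskip
\noindent\textbf{Step 1: Rows.}
\emph{Let $C$ be a commutative Noetherian domain with $1\leqslant d:=\dim\jSpec(C)\leqslant\delta$. Let $A$ be a $C$-order in a central division algebra of degree $s$, and let $0\neq\sigma\in C$ be such that $A[1/\sigma]$ is Azumaya over $C[1/\sigma]$. Suppose that $(r,s,d)$ is stable over $C$. Then every right invertible row $v=(a,f_1,\ldots,f_r)$ over $A$ that is congruent to $v_0:=(1,0,\ldots,0)$ modulo $\sigma^2A$ is carried to $v_0$ by $\EL_{r+1}(\sigma A)$.}

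Suppose first that $(r,s,d)=(2,1,2)$. Then $A$ is a finitely generated commutative ring of dimension $2$, and so is $B:=A\times_{A/\sigma^2A}A$. The pair $(v,v_0)$ is a unimodular row over $B$. By (Q2), there is $(g_1,g_2)\in\EL_3(B)$ with $vg_1=v_0=v_0g_2$. The matrices $g_1$ and $g_2$ are products of elementary matrices that agree term by term modulo $\sigma^2A$. So $g_1g_2^{-1}$ lies in the normal closure of $\EL_3(\sigma^2A)$, and hence in $\EL_3(\sigma A)$ by (Q3). This matrix carries $v$ to $v_0$.

Now let $(r,s,d)\neq(2,1,2)$. After applying an element of $\EL_{r+1}(\sigma A)$, we may assume that $a$ satisfies the conclusion of Lemma~\ref{lemma:corank}. The congruence modulo $\sigma^2A$ is preserved. Put $H:=A/aA$. Since $H=H\sigma$, there is $\sigma'\in C$ such that $\sigma\sigma'$ acts as the identity on $H$. The module $H^r$ of rows is cyclic over $\Mat_r(A)$, and the images of
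\[
f:=(f_1,\ldots,f_r)\quad\text{and}\quad(\sigma,0,\ldots,0)
\]
are two generators. We check that the inductive hypothesis applies to $H^r$ and the idempotent $\epsilon:=\operatorname{diag}(1,0,\ldots,0)$. Since $r\geqslant2$, no prime contains $\epsilon$ or $1-\epsilon$.

Consider a relevant prime of type $(m',s',d')$, lying over $\q$. Then $\sigma\notin\q$, the algebra $A\otimes_C\kappa(\q)$ is central simple of index $s'$, and $a$ has some corank $k\geqslant1$ at $\q$. A simple module over $A\otimes_C\kappa(\q)$ has dimension $ss'$. So this algebra has length $s/s'$, and $H\otimes_C\kappa(\q)$ has length $k/s'$. Therefore
\[
s'\leqslant k\leqslant s\quad\text{and}\quad m's'=rs-k.
\]
In particular $m'\geqslant1$, so the type is stable if $d'=0$. If $d'>0$, then
\[
d'\leqslant d-k^2\leqslant rs-k=m's',
\]
and the second inequality is strict if $d<rs$. It remains to exclude $m'=1$. In that case the inequalities $rs-k\geqslant2s-k\geqslant k\geqslant s'$ are equalities, so $r=2$ and $k=s$. Then $1\leqslant d'\leqslant d-s^2\leqslant2s-s^2$. This forces $(r,s,d)=(2,1,2)$, which we have excluded. Thus every relevant type is stable, and every one has $d'\leqslant\delta-1$.

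By induction, some $g\in\EL_r(A)$ has $fg\equiv(\sigma,0,\ldots,0)\pmod{aA}$. The matrices $x_{ij}(u)$ and $x_{ij}(\sigma\sigma'u)$ act identically on $H^r$, so we may take $g\in\EL_r(\sigma A)$. The entries of $fg-(\sigma,0,\ldots,0)$ then lie in $aA\cap\sigma A$, which equals $a\sigma A$ because $a\equiv1\pmod{\sigma A}$. Hence $\EL_{r+1}(\sigma A)$ carries $v$ to $(a,\sigma,0,\ldots,0)$. Writing $a=1+\sigma^2b$, we finish by applying $x_{21}(-\sigma b)$ and then $x_{12}(-\sigma)$.

\smallskip
\noindent\textbf{Step 2: Matrices.}
\emph{Let $C$, $A$, and $\sigma$ be as in Step 1, and let $(m,s,d)$ be stable over $C$. Every right invertible $c\times(c+m)$ matrix over $A$ that is congruent to $\iota=(1_c\ \ 0)$ modulo $\sigma^{2^c}A$ is carried to $\iota$ by $\EL_{c+m}(\sigma A)$.}

We use induction on $c\geqslant1$. Apply Step 1 to the first row, with $r:=c+m-1$ and with $\tau:=\sigma^{2^{c-1}}$ in place of $\sigma$. The first row becomes $(1,0,\ldots,0)$, and the matrix remains congruent to $\iota$ modulo $\tau A$. If $c>1$, the block obtained by deleting the first row and column is right invertible, and induction carries it to $(1_{c-1}\ \ 0)$. The lower entries of the first column lie in $\sigma A$, and we clear them using columns $2,\ldots,c$.

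\smallskip
\noindent\textbf{Step 3: The general case.}
Let $\alpha$ and $\beta$ generate $N$. We may assume that $\Gamma\neq0$ and, by Noetherian induction, that the lemma holds for $N/NI'$ over $\Gamma/I'$ for every nonzero ideal $I'$. Since $\EL_e(\Gamma)\to\EL_e(\Gamma/I')$ is surjective, we are free to assume that $\alpha-\beta\in NI'$ for one nonzero ideal $I'$ chosen independently of $\alpha$.

If $\Jac(\Gamma)\neq0$, take $I':=\Jac(\Gamma)$ and apply Lemma~\ref{lemma:radical}. Otherwise, fix a minimal prime $P$ and adopt the notation of Section~\ref{sec:prime}. We will take $I'\subseteq I$. It then suffices to find $g\in\EL_e(I)$ with $\rho(\alpha)g=\rho(\beta)$, because $\alpha g-\beta$ lies in $NI$, where $\rho$ is injective.

If $P$ is not relevant, then $N\otimes_\Gamma Q=0$, since $P$ is a $j$-prime. Take $I':=I$ and $g:=1$.

If $P$ is relevant with $d=0$, take $I':=I$. Here $I=\overline\Gamma=Q$. In coordinates that make $e$ diagonal, $\EL_e(Q)=\EL_n(D)$. Since $c<n$, Gaussian elimination shows that this group is transitive on the $c\times n$ matrices of rank $c$.

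If $P$ is relevant with $d>0$, then $n=c+m\geqslant3$. By Lemma~\ref{lemma:thick}, we may choose the element $\sigma$ of Section~\ref{sec:prime} so that also $\EL_n(\sigma A)\subseteq\EL_e(I)$ and $A[1/\sigma]$ is Azumaya over $C[1/\sigma]$. Take $I':=\sigma^{2^c+1}I$. The type of $P$ is stable over $C$, so Lemma~\ref{lemma:matrix} and Step 2 provide $g$.
\end{proof}

Arbitrary units need not lift from a quotient, so they cannot be used during this induction. They can, however, be used at its last stage. Call a relevant prime \emph{exceptional} if it is minimal among the $j$-primes of $\Gamma$, its type is $(d,1,d)$ with $d\geqslant1$, and either $d=1$ or $R$ is an affine algebra over an algebraically closed field.

\begin{lemma}\label{lemma:exceptional}
Let $\Gamma$ be a finite $R$-algebra with an idempotent $e$, and let $N$ be a cyclic $\Gamma$-module. Suppose that every relevant prime contains neither $e$ nor $1-e$ and is exceptional or of stable type. Then the unit group of $\Gamma$ acts transitively on the generators of $N$.
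\end{lemma}

\begin{proof}
Units lift modulo $\Jac(\Gamma)$, so Lemma~\ref{lemma:radical} lets us assume that $\Jac(\Gamma)=0$. The exceptional primes $P_1,\ldots,P_t$ are then minimal primes. Let $\alpha$ and $\beta$ generate $N$. For each $P_i$, choose $I_i$, $\rho_i$, $C_i$, and $\sigma_i$ as in Section~\ref{sec:prime}. Since $s=1$, we may use $C_i$ itself as the order $A$.

The ideal $I':=\sum_i\sigma_i^2I_i$ lies in no exceptional prime. Applying our main lemma to $\Gamma/I'$, we may assume that $\alpha-\beta\in NI'$. For $j\neq i$, we have $I_j\subseteq P_i$ and hence $\rho_i(NI_j)=0$. So by Lemma~\ref{lemma:matrix}, the matrix $\rho_i(\alpha)$ is right invertible over $C_i$ and congruent to $\iota$ modulo $\sigma_i$.

The pair $(\rho_i(\alpha),\iota)$ is a $c\times(c+d)$ matrix over $B:=C_i\times_{C_i/\sigma_iC_i}C_i$. It has rank $c$ at every prime of $B$, so it is right invertible. Its kernel is stably free of rank $d$. This kernel is free, by taking determinants if $d=1$ and by (Q4) otherwise. Hence there is $(g',g'')\in\GL_{c+d}(B)$ with $\rho_i(\alpha)g'=\iota=\iota g''$.

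The matrix $g_i:=g'(g'')^{-1}$ carries $\rho_i(\alpha)$ to $\iota$ and is congruent to $1$ modulo $\sigma_i$. It therefore lifts to a unit of $\Gamma$ in $1+I_i$. Now $\alpha g_1\cdots g_t-\beta$ lies in $\sum_iNI_i$ and is annihilated by every $\rho_i$. Since $\rho_i$ is injective on $NI_i$ and vanishes on the other summands, this element is zero.
\end{proof}

\section{Our main theorem and three corollaries}\label{sec:main-theorem}

It remains to translate Lemma~\ref{lemma:exceptional} into a statement about direct sums.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Let $\Gamma:=\End_S(K\oplus M)$, which is a finite $R$-algebra. Let $e$ be the projection onto $K$, and put
\[
N:=e\Gamma=\Hom_S(K\oplus M,K).
\]
The generators of $N$ are exactly the split surjections $K\oplus M\to K$.

Fix $\p\in\jSpec(R)$. Write $\widehat K_\p\cong\bigoplus_UU^{\oplus c_U}$ and $\widehat M_\p\cong\bigoplus_UU^{\oplus m_U}$, where $U$ runs through the distinct indecomposable summands of $\widehat K_\p\oplus\widehat M_\p$. Let $D_U$ be the residue division ring of $\End(U)$. Endomorphism rings commute with localization and completion, so
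\[
\Gamma_\p/\Jac(\Gamma_\p)\cong\prod_U\Mat_{c_U+m_U}(D_U),
\]
and $e$ has rank $c_U$ in the factor indexed by $U$. Thus the relevant primes over $\p$ correspond to the indecomposable summands of $\widehat K_\p$, and the two notions of type agree. For these summands $c_U\geqslant1$ and $m_U\geqslant1$, so no relevant prime contains $e$ or $1-e$.

Let $P$ be a relevant prime whose summand satisfies (4). If $s\geqslant2$, then $R$ is affine over an algebraically closed field, and Tsen's Theorem gives $d\geqslant2$. So (2) holds. If $s=1$, then $P$ is exceptional. Indeed, a $j$-prime $P'\subseteq P$ does not contain $e$, so it lies over a member of $X$. That member is $\p$ by minimality, and $P'=P$ by incomparability.

Lemma~\ref{lemma:exceptional} therefore applies. An isomorphism $K\oplus M\cong K\oplus L$ gives a generator $\alpha$ of $N$ with kernel isomorphic to $L$. There is an automorphism $g$ of $K\oplus M$ with $\alpha g=e$, and $g$ maps $M=\ker(e)$ onto $\ker(\alpha)$.
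\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:uniform}]
Every indecomposable summand of $\widehat K_\p$ has multiplicity $m\geqslant d\geqslant2$ in $\widehat M_\p$. Condition (2) holds unless $m=d=\dim(R/\p)$. In that case $\p$ is minimal in $\Supp_R(K)$, so (3) or (4) holds.
\end{proof}

Our second corollary reduces the isomorphism problem within a genus to $K$-theory. Recall that the \emph{genus} of $M$ consists of the finitely generated modules $L$ with $L_\m\cong M_\m$ for every maximal ideal $\m$ of $R$.

\begin{corollary}\label{corollary:genus}
Suppose that the hypothesis of Theorem~\ref{theorem:main} holds with $K=M$, and let $E:=\End_S(M)$. Then a module $L$ in the genus of $M$ is determined up to isomorphism by the class of $\Hom_S(M,L)$ in $K_0(E)$.

In particular, if $S$ is an Azumaya $R$-algebra of degree $n$, then every stably free $S$-module of rank $r\geqslant2$ with $rn>\dim\jSpec(R)$ is free.
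\end{corollary}

\begin{proof}
Localization shows that $\Hom_S(M,L)$ is projective over $E$ and that $\Hom_S(M,L)\otimes_EM\cong L$. If $L$ and $L'$ give the same class, then $M^{\oplus k}\oplus L\cong M^{\oplus k}\oplus L'$ for some $k\geqslant1$. The pair $(M^{\oplus k},L')$ has the same types as the pair $(M,M)$, so $L\cong L'$. For the last statement, take $M:=S^{\oplus r}$. Every type then has $m\geqslant r$ and $ms=rn$.
\end{proof}

On a normal surface, no largeness hypothesis remains for torsion-free modules. Theorem~\ref{theorem:sharp}(a) with $d=2$ shows that normality cannot be omitted.

\begin{corollary}\label{corollary:surface}
Let $S$ be a normal domain of dimension $2$ that is finitely generated over $\ZZ$ or over an algebraically closed field. Let $K$ and $M$ be finitely generated torsion-free $S$-modules such that $K_\m$ is a direct summand of a power of $M_\m$ for every maximal ideal $\m$. Then $M$ cancels $K$.
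\end{corollary}

\begin{proof}
Suppose that $M$ has rank at least $2$. Then (1) holds at maximal ideals, and (2), (3), or (4) holds at the zero ideal. At the other primes, $K$ and $M$ are free, so (2) holds.

The case of rank $0$ is trivial, so let $M$ have rank $1$, and let $K\oplus L\cong K\oplus M$. Taking divisor classes gives $L^{**}\cong M^{**}$, and we identify these modules. By Evans~\cite{Eva}, there is an isomorphism $L_\m\cong M_\m$ for every $\m$. It extends to an automorphism of $M_\m^{**}$, which is multiplication by a unit of $S_\m$. Hence $L_\m=M_\m$ for every $\m$, and $L=M$.
\end{proof}

\section{Cancellation counterexamples}\label{sec:examples}

In this section we prove Theorem~\ref{theorem:sharp}. The main examples come from a class in $K_1$ of a hypersurface that cannot be represented by small matrices.

Fix $d\geqslant2$. Let $F_0:=\CC(t_1,\ldots,t_d)$, and let $F$ be its algebraic closure. As an abstract field, $F$ is isomorphic to $\CC$. Put
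\[
B_0:=F_0[x_1,\ldots,x_d],\qquad B:=F[x_1,\ldots,x_d],\qquad h:=\prod_{i=1}^dx_i(1-x_i),
\]
and put $\widetilde B:=B[z]/(z^2-h)$ and $\overline B:=B/hB=\widetilde B/z\widetilde B$.

Let $v_i:=1-x_i+t_ix_i$. The only common zero of the $v_i$ is given by $x_i=1/(1-t_i)$, and $h$ does not vanish there. So $(v_1,\ldots,v_d)$ is unimodular over $B_0/hB_0$. By (Q5), there is $g_0\in\GL_d(B_0/hB_0)$ with first row $(v_1^{(d-1)!},v_2,\ldots,v_d)$.

\begin{lemma}\label{lemma:K1}
The class of $g_0$ has infinite order in the quotient of $K_1(\overline B)$ by the images of $K_1(\widetilde B)$ and $\GL_{d-1}(\overline B)$.
\end{lemma}

\begin{proof}
Otherwise, for some $k\geqslant1$ and $n\geqslant d$, there is an equation
\[
g_0^k=\overline\varphi\,\psi\,\varepsilon\quad\text{in }\GL_n(\overline B),
\]
with $\varphi\in\GL_n(\widetilde B)$, $\psi\in\GL_{d-1}(\overline B)$, and $\varepsilon$ a product of elementary matrices. All these matrices and their inverses are defined over a finitely generated $\CC[t_1,\ldots,t_d]$-subalgebra $O$ of $F$. After inverting a nonzero polynomial $q$, we may assume that $O$ is finite and \'etale over $\CC[t_1,\ldots,t_d,1/q]$.

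Choose radii $r_i>0$ so that one monomial of $q$ dominates the sum of the others on the torus $\{|t_i|=r_i\}$. Then $q$ has no zero on this torus. Its preimage $\Theta$ in the complex points of $\Spec(O)$ is a nonempty finite covering, which we orient by pullback. Put
\[
\Omega:=[0,1]^d\times\Theta\quad\text{and}\quad\Sigma:=\partial\Omega.
\]
Then $\Sigma$ is a closed oriented manifold of dimension $2d-1$ on which $h=0$. Our matrices define continuous maps $\Sigma\to\GL_n(\CC)$.

Let $\omega\in H^{2d-1}(\GL_n(\CC);\ZZ)$ be the standard primitive generator. It restricts to zero on $\GL_{d-1}(\CC)$. On $\GL_d(\CC)$, it is the pullback of a generator of $H^{2d-1}(\CC^d\setminus\{0\};\ZZ)$ under the first row map. For $g:\Sigma\to\GL_n(\CC)$, put $\nu(g):=\langle g^*\omega,[\Sigma]\rangle$. Since $\omega$ is primitive, $\nu$ turns products into sums.

We have $\nu(\psi)=0$. Also $\nu(\varepsilon)=0$, since $\varepsilon$ is null-homotopic. Finally, $h\geqslant0$ on $[0,1]^d$, so the substitution $z=\sqrt h$ in $\varphi$ extends $\overline\varphi$ continuously to $\Omega$. Hence $\nu(\overline\varphi)=0$, and so $\nu(g_0)=0$.

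On the other hand, the zeros of $v=(v_1,\ldots,v_d):\Omega\to\CC^d$ are the points with $t_i=-r_i$ and $x_i=1/(1+r_i)$ for all $i$. There is one on each sheet. At these points, the derivative of $v_i$ in $x_i$ is nonzero and real, and its derivative in $\arg t_i$ is nonzero and purely imaginary. So the zeros are nondegenerate, and they all have the same sign. Thus $v:\Sigma\to\CC^d\setminus\{0\}$ has nonzero degree. Up to sign, $\nu(g_0)$ is $(d-1)!$ times this degree, a contradiction.
\end{proof}

Since $F\cong\CC$, the next example proves Theorem~\ref{theorem:sharp}(a).

\begin{example}\label{example:Suslin}
Let $S:=B\oplus hzB\cong B[y]/(y^2-h^3)$, a subring of the domain $\widetilde B$. Let $K:=S\oplus\widetilde B$ and $M:=K^{\oplus(d-1)}$. Then $M$ does not cancel $K$.
\end{example}

\begin{proof}
For a direct summand $V$ of the module $\overline B^{\,n}$ of columns, define the $S$-module
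\[
L(V):=\{u+zw: u,w\in B^n,\ \overline w\in V\}\subseteq\widetilde B^n.
\]
This construction respects direct sums, and $L(\overline B^{\,p}\oplus0^q)=\widetilde B^p\oplus S^q$. For $\gamma\in\GL_n(B)$, we have $\gamma L(V)=L(\overline\gamma V)$.

Conversely, suppose that $L(V)\cong L(V')$. The rings $S$ and $\widetilde B$ have the same fraction field, and both modules generate $\widetilde B^n$ over $\widetilde B$. So the isomorphism is given by some $\varphi\in\GL_n(\widetilde B)$. We have
\[
\{\xi\in L(V):z\xi\in L(V)\}=\{u+zw:\overline u,\overline w\in V\},
\]
and the image of this set modulo $z$ is $V$. Hence $\overline\varphi V=V'$.

Put $r:=d-1$ and $V_0:=\overline B^{\,r}\oplus0^r$, so that $M\cong L(V_0)$. Put $g:=g_0\oplus1_{r-1}\in\GL_{2r}(\overline B)$ and $L:=L(gV_0)$. If $L\cong M$, then $\overline\varphi g$ preserves $V_0$ for some $\varphi\in\GL_{2r}(\widetilde B)$. This matrix is then block triangular with two diagonal blocks in $\GL_{d-1}(\overline B)$, contrary to Lemma~\ref{lemma:K1}. So $L\not\cong M$.

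Now put $V_1:=\overline B^{\,r+1}\oplus0^r$. The matrix $g\oplus1=g_0\oplus1_r$ preserves $V_1$. Hence
\[
\widetilde B\oplus L=L\bigl((1\oplus g)V_1\bigr)=L(\varepsilon V_1),\quad\text{where }\varepsilon:=(1\oplus g)(g\oplus1)^{-1}.
\]
The matrix $\varepsilon$ is a commutator of $g\oplus1$ with a cyclic permutation matrix of odd size. That permutation matrix lies in $\EL_{2r+1}(\overline B)$, so $\varepsilon$ does too, by (Q5). Thus $\varepsilon$ lifts to $\GL_{2r+1}(B)$, and $\widetilde B\oplus L\cong L(V_1)\cong\widetilde B\oplus M$. Adding $S$ gives $K\oplus L\cong K\oplus M$.
\end{proof}

For $s\geqslant1$, let $D$ be the symbol algebra $(t_1,t_2)_s$. It is a central division algebra of degree $s$ over $F_0$.

\begin{example}\label{example:large}
Theorem~\ref{theorem:sharp}(b) holds for $(m,s,ms)$, where $m\geqslant2$ and $s\geqslant1$.
\end{example}

\begin{proof}
Take $d:=ms+1$ and $R:=B_0$. Let $S_1:=\Mat_d(D\otimes_{F_0}R)$ and $S_0:=S_1/hS_1$, and let $S_2\subseteq S_0$ be the ring of upper triangular matrices. Let $S:=S_1\times_{S_0}S_2$ and $M:=S^{\oplus m}$.

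View $g_0$ as a unit of $S_0$, and put $g:=g_0\oplus1_{m-1}\in\GL_m(S_0)$. The map $K_1(S_2)\to K_1(S_0)$ is surjective. So by (Q6), we have $K\oplus L_g\cong K\oplus M$ for some free module $K$ of finite rank.

Since $S_0\otimes_{F_0}F\cong\Mat_{ds}(\overline B)$, there is a homomorphism $K_1(S_0)\to K_1(\overline B)$. It sends the class of $g$ to $s$ times the class of $g_0$. It sends $\GL_m(S_1)$ into the image of $K_1(B)$, and hence into the image of $K_1(\widetilde B)$. It sends an element of $\GL_m(S_2)$ to a sum of $d$ classes from $\GL_{ms}(\overline B)=\GL_{d-1}(\overline B)$. By Lemma~\ref{lemma:K1} and (Q6), we have $L_g\not\cong M$.

We now compute the types $(m',s',d')$ at a prime $\p$ of $R$. Always $m'\geqslant m\geqslant2$. If $h\notin\p$, then $S_\p$ is Azumaya of degree $ds$, so $m's'=mds>d$. If $h\in\p$, the simple factors of $S_\p/\Jac(S_\p)$ are copies of $D\otimes_{F_0}\kappa(\p)$, so $m's'=ms$. Thus (2) holds unless $\p$ is $(x_i)$ or $(1-x_i)$ for some $i$. For these primes, $\kappa(\p)$ is purely transcendental over $F_0$, so the type is $(m,s,ms)$.
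\end{proof}

The remaining triples arise from Example~\ref{example:Suslin} and from well-known phenomena on curves; compare \cite{GLW} and \cite{Wie}.

\begin{example}\label{example:small}
Theorem~\ref{theorem:sharp}(b) holds for $(1,s,1)$, where $s\geqslant1$, and for $(0,1,0)$.
\end{example}

\begin{proof}
For $(1,1,1)$, use Example~\ref{example:Suslin} with $d=2$ and $R=S$. The generic type $(2,1,2)$ satisfies (4), and the types at maximal ideals satisfy (1). By Tsen's Theorem, every other type has the form $(m,1,1)$ with $m\geqslant1$. Such a type satisfies (2) unless $m=1$.

For the other cases, let $R:=\{f\in F_0[x]:f(0)=f(1)\}$.

If $s\geqslant2$, let $S:=D\otimes_{F_0}R=D[x]\times_{D\times D}D$. Let $u\neq1$ be a commutator of units of $D$, and let $g:=(1,u)\in\GL_1(D\times D)$. The class of $g$ in $K_1$ is trivial, so $L_g$ is stably free of rank $1$. It is not free, because the units of $D[x]$ and of $D$ map to the diagonal of $D\times D$. So $M:=S$ fails to cancel some free module. The generic type is $(1,s,1)$, and all other types satisfy (1).

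Finally, let $S:=R$, $K:=F_0[x]$, and $M:=R^{\oplus2}$. The module $I:=\{f\in F_0[x]:f(1)=-f(0)\}$ is invertible. It is not free, because it generates $F_0[x]$ and contains no nonzero constant. Hence $I\oplus R\not\cong M$. Choose a matrix in $\EL_2(F_0[x])$ with value $1_2$ at $x=0$ and value $-1_2$ at $x=1$. It maps $K\oplus R$ onto $K\oplus I$, so $M$ does not cancel $K$. The types at the node are $(0,1,0)$, and all other types satisfy (2).
\end{proof}

This completes the proof of Theorem~\ref{theorem:sharp}. Example~\ref{example:Suslin} with $d=2$ also shows that the minimality of $\p$ in Condition (4) is needed. We leave open whether $m=d$ in that condition can be relaxed to $ms=d$ when $m,s\geqslant2$.

\end{document}
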